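\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RWT}{\mathrm{RWT}_\chi}
\newcommand{\PR}{\mathrm{RWT}_\chi^{\mathrm{PR}}}
\newcommand{\ca}{\operatorname{cap}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Leaf Criterion for Hyperbolic SRB Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $C^{1+\beta}$ diffeomorphism of a closed manifold of any dimension. Ben Ovadia proved that $f$ has a hyperbolic SRB measure exactly when, on some unstable leaf, the hyperbolic points which visit a Pesin set with positive upper frequency have positive leaf volume. We give a short proof, based on the unstable manifold theorem and one exponential moment estimate. We also reprove his companion result on $\sigma$-finite measures. Neither proof uses symbolic dynamics, towers, thermodynamic formalism or entropy.
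\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Overview of the Results}

This paper gives a direct proof of the criterion of \cite{BO21} for the existence of hyperbolic SRB measures. We first recall the notions which enter its statement.

\subsection{SRB Measures}
Throughout, $M$ is a closed Riemannian manifold of dimension $d\geq2$, and $f\in\mathrm{Diff}^{1+\beta}(M)$ with $\beta\in(0,1)$. An \emph{unstable leaf of maximal dimension} is an open piece $V^u$ of the Pesin unstable manifold of a hyperbolic point (see \S\ref{sec:leaves}).\footnote{In \cite{BO21} these leaves are introduced through backward contraction and then treated as pieces of Pesin manifolds (\S3.2 and Lemma 5.3 there). We take the second description as the definition.} Its Riemannian volume is denoted by $\lambda_{V^u}$.

A measurable partition is \emph{subordinate} if each atom is a subset of positive volume of such a leaf. A finite measure has \emph{absolutely continuous conditionals} if, for every subordinate partition, almost all of its conditional measures are absolutely continuous with respect to leaf volume. For a $\sigma$-finite measure we ask this of its restrictions to sets of finite measure. An \emph{SRB measure} is an invariant probability with absolutely continuous conditionals. An invariant probability is \emph{$\chi$-hyperbolic} if almost every point has no Lyapunov exponent in $[-\chi,\chi]$.

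\subsection{The Problem}
Pesin asked whether an SRB measure can be detected on a single unstable leaf. Ben Ovadia \cite{BO21} showed that it can. His proof codes the hyperbolic points by a countable Markov shift, builds leaf measures indexed by the shift, and integrates them against a conformal measure supplied by thermodynamic formalism. None of these objects appears in the statement, and our aim is to remove them from the proof.

\subsection{Main Results}
Fix $\chi>0$. In \S\ref{sec:hyp} we recall the Pesin sets $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$. As in \cite{BO21}, they depend on a tempering parameter, which is any number below a threshold determined by $M,f,\beta,\chi$. Let
\begin{align*}
\RWT&:=\{x:\text{for some }r,\ f^k(x)\in\Lambda_r\text{ for infinitely many }k>0\text{ and infinitely many }k<0\},\\
\PR&:=\Big\{x\in\RWT:\text{for some }r,\ \limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\one_{\Lambda_r}(f^kx)>0\Big\}.
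\end{align*}
For a hyperbolic periodic point $p$, let $H_\chi(p)$ be the set of $x\in\RWT$ whose stable and unstable manifolds cross transversally the unstable and stable manifolds, respectively, of the orbit of $p$.

\begin{theorem}[Ben Ovadia \cite{BO21}]\label{thm:main}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f$ has a $\chi$-hyperbolic SRB measure if and only if $\lambda_{V^u}(\PR)>0$ for some unstable leaf of maximal dimension $V^u$.
\item If $\lambda_{V^u}(\RWT)>0$ for some such leaf, then for some $\chi$-hyperbolic periodic point $p$ the set $H_\chi(p)$ carries a nonzero invariant measure which is $\sigma$-finite, conservative and ergodic, and has absolutely continuous conditionals. This measure is a multiple of an SRB measure exactly when it is finite.
\end{enumerate}
\end{theorem}

Part (a) is the main theorem of \cite{BO21}. Its proof here is complete at the end of \S\ref{sec:SRB}, and uses neither stable manifolds nor the absolute continuity of their holonomies. Part (b) is proved in \S\ref{sec:infinite}. The further statements of \cite{BO21} about a potential on the Markov shift concern the coding itself, and we do not discuss them.

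\subsection{Comparison with Earlier Work}
The proof in \cite{BO21}, extended to other potentials in \cite{BO22}, is the only earlier proof we know in this generality. It rests on the Markov partitions of \cite{Sar13,BO18} and on the Ruelle--Perron--Frobenius theorem of \cite{Sar01}. For surfaces, Climenhaga, Luzzatto and Pesin \cite{CLP} obtained a related criterion by building a Young tower.

Our argument belongs to the geometric approach of Pesin and Sinai \cite{PS}, developed in \cite{ABV,CDP}. From Alves, Bonatti and Viana \cite{ABV} we take the covering by disjoint discs of uniform size, and the passage from an absolutely continuous piece of an invariant measure to an invariant such piece. The usual averaging of leaf volume needs a positive \emph{lower} frequency of good times. Hypotheses of $\limsup$ type have been handled by towers \cite{ADLP}, by entropy estimates along F{\o}lner sets \cite{Bur,BY,CM}, and by measured discs \cite{BOB}, in settings with a dominated splitting or higher smoothness.

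We work instead with the empirical measures of one typical point. For uniformly expanded leaves, it is known that large deviation bounds force such measures to be absolutely continuous along the leaves; see \cite[\S11.2]{BDV} and \cite{CYZ}. Proposition \ref{prop:freq} is a version of this principle for the part of an orbit which lies in a Pesin set.

In part (b), we normalize occupation measures as one does for recurrent Markov chains, and we obtain ergodicity by Hopf's argument. The quadratic forms of \S\ref{sec:forms} follow Lewowicz and Wojtkowski \cite{Lew,Woj}. They replace the comparison of Lyapunov norms along shadowing orbits made in \cite{Sar13,BO18}.

\subsection{Overview of the Proof}
The necessity of the condition in (a) follows from Birkhoff's theorem. Sufficiency takes two steps, and (b) takes a third.

\medskip\noindent\textbf{Step 1: Sets of small leaf volume are visited rarely.}
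Suppose that a compact set $F\subseteq\Lambda_r$ has small volume in every local unstable leaf. Whenever an orbit is in $\Lambda_r$, the image of the initial leaf contains a disc of uniform size around it, with bounded distortion. So each of $l$ well separated visits to $F$ costs a small factor $a$ in volume. An exponential moment then shows that almost every orbit visits $F$ with upper frequency at most $2a$.

\medskip\noindent\textbf{Step 2: One orbit produces the measure.}
Choose a point of $\PR$ which obeys Step 1 for a countable family of sets $F$. Some limit of its empirical measures has a nonzero piece on $\Lambda_r$, and by Step 1 this piece vanishes on sets of zero leaf volume. Saturating it gives the SRB measure. Only one orbit is involved, so a $\limsup$ frequency suffices.

\medskip\noindent\textbf{Step 3: Zero frequency.}
We push leaf volume forward and divide by the expected number of visits to a Pesin set. Recurrence to Pesin sets is shared by nearby points of a stable leaf, and this lets it pass to the limit measure.

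\medskip\noindent\textbf{Road map:} Step 1 is Proposition \ref{prop:freq}, Step 2 is \S\ref{sec:SRB}, and Step 3 is \S\ref{sec:infinite}.

\subsection{Notation}
\begin{enumerate}
\item $\theta:=e^{2\chi}$ and $M_f:=\max_x\max\{\|d_xf\|,\|d_xf^{-1}\|\}$.
\item $\lambda$ is the volume of whichever unstable leaf is under discussion.
\item $F_t$ is the closed $t$-neighborhood in $M$ of a set $F$.
\item The norm $\|Q\|$ of a quadratic form is the maximum of $|Q|$ on Riemannian unit vectors.
\item A few sets in \S\ref{sec:infinite} are only analytic. They are measurable for the completion of every finite Borel measure.
\end{enumerate}

\section{Hyperbolic Points and Pesin Sets}\label{sec:hyp}

Given a splitting $T_xM=H^s(x)\oplus H^u(x)$, carry it along the orbit of $x$ by $df$. Write $\xi=\xi_s+\xi_u$, and put
\[
S_x(\xi):=2\sum_{m\geq0}\theta^m|d_xf^m\xi_s|^2,\qquad
U_x(\xi):=2\sum_{m\geq0}\theta^m|d_xf^{-m}\xi_u|^2,\qquad
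K(x)^2:=\|S_x+U_x\|.
\]
Note that $S_x+U_x\geq|\cdot|^2$. If $K(x)<\infty$ and $\xi'=d_xf\xi$, then
\begin{equation}\label{eq:rec}
\theta S_{fx}(\xi')=S_x(\xi)-2|\xi_s|^2,\qquad U_{fx}(\xi')=\theta U_x(\xi)+2|\xi'_u|^2 .
\end{equation}
It follows that $|\log K\circ f-\log K|$ is bounded, and that
\begin{equation}\label{eq:strict}
\theta S_{fx}(\xi')\leq e^{-2/K(x)^2}S_x(\xi),\qquad \theta U_x(\xi)\leq e^{-2/K(fx)^2}U_{fx}(\xi').
\end{equation}

\begin{definition}
Fix a small $\delta\in(0,\chi)$. For $r\in\mathbb N$, the \emph{Pesin set} $\Lambda_r$ consists of the points $x$ with a splitting for which $K(f^nx)\leq e^{\delta(r+|n|)}$ for all $n\in\mathbb Z$. Let $X:=\bigcup_r\Lambda_r$.
\end{definition}

Clearly $f^{\pm1}\Lambda_r\subseteq\Lambda_{r+1}$. By \eqref{eq:strict}, for $x\in X$ the space $H^s(x)$ consists exactly of the vectors whose forward iterates tend to $0$, and symmetrically for $H^u(x)$. So the splitting is unique. On $\Lambda_r$ the projections $\xi\mapsto\xi_s$ are bounded, and the defining inequalities pass to limits by Fatou's lemma. Hence $\Lambda_r$ is compact and the splitting is continuous on it.

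\medskip\noindent\textbf{Remark:} These are the objects of \cite{BO21}. There $K=\|C_\chi^{-1}\|$, and $Q_\epsilon$ equals $K^{-48/\beta}$ up to a bounded factor. A point has level $N$ if its orbit carries a function $q\leq Q_\epsilon$ with $q\circ f/q\in[e^{-\epsilon},e^\epsilon]$ and $q(x)\geq1/N$. Take $\delta=\beta\epsilon/48$. Such a $q$ forces $x\in\Lambda_r$ for some $r=r(N)$. Conversely, $q:=\inf_ne^{\epsilon|n|}Q_\epsilon\circ f^n$ is such a function, and it is bounded below on each $\Lambda_r$. So the two families of Pesin sets are cofinal, and they define the same sets $\RWT$ and $\PR$.

\begin{lemma}\label{lem:hyp}
An invariant probability is $\chi$-hyperbolic if and only if it is carried by $X$. In that case it is carried by $\PR$.
\end{lemma}
\begin{proof}
For a $\chi$-hyperbolic measure, $K<\infty$ almost everywhere. Since $\log K\circ f-\log K$ is bounded, $\frac1n\log K(f^nx)$ converges almost everywhere as $n\to\pm\infty$, and the limit is $0$ by Poincar\'e recurrence. So almost every point is in $X$.

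Now let the measure be carried by $X$. By Birkhoff's theorem, almost every point of $\Lambda_r$ returns to $\Lambda_r$ with a positive limiting frequency in both time directions. Such a point is in $\PR$, and by \eqref{eq:strict} its exponents lie outside $[-\chi,\chi]$.
\end{proof}

The set $X$ splits into finitely many invariant parts according to $u:=\dim H^u$, and each part meets $\Lambda_r$ in a compact set. From now on we fix $u$, and $X,\Lambda_r$ refer to that part. (If $u=0$, leaves are points and $\lambda$ counts them.)

\section{Unstable Leaves and Negligible Sets}\label{sec:leaves}

\subsection{The Unstable Manifold Theorem}
We use Pesin's theorem in the following standard form \cite{Pes}, \cite[Chapters 7 and 8]{BP}. It requires no invariant measure. There is $\sigma=\sigma(M,f,\beta,\chi)>0$ such that the following holds for all sufficiently small $\delta$.

\begin{enumerate}[label=(P\arabic*)]
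\item For $x\in X$, the \emph{leaf} $W^u(x):=\{y:\limsup_n\frac1n\log d(f^{-n}x,f^{-n}y)\leq-\sigma\}$ is an injectively immersed $u$-dimensional submanifold. If $d^u$ is the distance inside leaves, then $d^u(f^{-n}x,f^{-n}y)\to0$ for $y\in W^u(x)$.
\item For each $r$ there are $\rho_r>0$, $C_r>1$ and compact embedded discs $V^u_r(x)\subseteq W^u(x)$, called \emph{plaques}, which vary continuously with $x\in\Lambda_r$ in the $C^1$ topology. The plaque $V_r^u(x)$ contains the open $d^u$-ball $B^u(x,3\rho_r)$. For $y,z\in V^u_r(x)$ and $n\geq0$,
\[
d^u(f^{-n}y,f^{-n}z)\leq C_re^{-\sigma n}d(y,z),\qquad J_n(y)\leq C_rJ_n(z),
\]
where $J_n$ is the Jacobian of $f^{-n}$ along the leaf.
\end{enumerate}
By compactness we may also assume that $\lambda(B^u(x,\rho_r))\geq C_r^{-1}$ and $\lambda(V^u_r(x))\leq C_r$ for $x\in\Lambda_r$.

\subsection{Negligible Sets}
\begin{definition}
A subset of $X$ is \emph{negligible} if it has zero volume in every leaf. For $E\subseteq M$, let
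\[
\ca_r(E):=\sup_{x\in\Lambda_r}\lambda\big(V^u_r(x)\cap E\big).
\]
\end{definition}
The maps $f^{\pm1}$ preserve negligible sets, and $\ca_r$ is countably subadditive. The part of a leaf in $\Lambda_r$ is covered by countably many balls $B^u(x,\rho_r)$ with $x\in\Lambda_r$. So $E\subseteq\Lambda_r$ is negligible exactly when $\ca_r(E)=0$.

\begin{lemma}\label{lem:usc}
If $F$ is compact, then $\ca_r(F_t)\to\ca_r(F)$ as $t\downarrow0$.
\end{lemma}
\begin{proof}
The measure $\lambda|_{V^u_r(x)}$ is weak-$*$ continuous in $x\in\Lambda_r$. So for $a>\ca_r(F)$ the sets $\{x\in\Lambda_r:\lambda(V^u_r(x)\cap F_t)\geq a\}$ are compact. They decrease to the empty set as $t\downarrow 0$, so one of them is empty.
\end{proof}

\begin{lemma}\label{lem:ac}
A finite measure $\mu$ on $X$ which vanishes on negligible Borel sets has absolutely continuous conditionals.
\end{lemma}
\begin{proof}
For a finite measure $\nu$ on $M$, let $N(\nu):=\{x:\limsup_j2^{ju}\nu(B(x,2^{-j}))=\infty\}$. By the density theorem \cite[Theorem 6.9]{Mat}, $N(\nu)$ is null for the Hausdorff measure $\mathcal H^u$, and off $N(\nu)$ we have $\nu\ll\mathcal H^u$. On a leaf, $\mathcal H^u$ is a multiple of $\lambda$.

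Let $\mu_x$ be the conditional measures of a subordinate partition, chosen Borel on a Borel set $X'$ of full measure. The Borel set $N:=\{x\in X':x\in N(\mu_x)\}$ meets each atom in a set of zero volume. Atoms have positive volume, so a leaf contains only countably many of them. Hence $N$ is negligible and $\mu(N)=0$. Therefore $\mu_x(N(\mu_x))=0$ for almost every $x$, which gives $\mu_x\ll\lambda$.
\end{proof}

\section{The Frequency of Visits to a Small Set}\label{sec:freq}

Fix $r$. For $k\geq0$ and a subset $Y$ of a leaf with $f^kY\subseteq\Lambda_r$, let
\[
Y^{(k)}:=\bigcup_{y\in Y}f^{-k}B^u(f^ky,\rho_r).
\]
This is an open subset of the same leaf, and it contains $Y$.

\begin{lemma}\label{lem:cover}
Let $E,Z$ be measurable, and suppose that $\lambda(B^u(x,\rho_r)\cap Z)\geq v>0$ for all $x\in f^kY$. Then
\[
\lambda(Y^{(k)}\cap f^{-k}E)\leq C_r^2v^{-1}\ca_r(E)\,\lambda(Y^{(k)}\cap f^{-k}Z).
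\]
In particular, taking $Z=M$, we always have $\lambda(Y^{(k)}\cap f^{-k}E)\leq C_r^3\ca_r(E)\,\lambda(Y^{(k)})$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a maximal $2\rho_r$-separated subset of $f^kY$ for $d^u$. It is countable. The balls $B^u(x,\rho_r)$, $x\in\Sigma$, are disjoint subsets of $f^kY^{(k)}$, and the plaques $V^u_r(x)$, $x\in\Sigma$, cover $f^kY^{(k)}$. By the distortion bound in (P2),
\[
\lambda(Y^{(k)}\cap f^{-k}E)\leq C_r\ca_r(E)\sum_{x\in\Sigma}J_k(x),\qquad
\lambda(Y^{(k)}\cap f^{-k}Z)\geq C_r^{-1}v\sum_{x\in\Sigma}J_k(x).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:freq}
Let $F\subseteq\Lambda_r$ be compact and let $W$ be a leaf. For $\lambda$-almost every $x\in W\cap\Lambda_r$,
\[
\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\one_F(f^kx)\leq2C_r^3\ca_r(F).
\]
\end{prop}
\begin{proof}
It suffices to work in one ball $D=B^u(x_0,\rho_r)$ with $x_0\in\Lambda_r$, and to prove the bound $2a$ for a given $a>C_r^3\ca_r(F)$. By Lemma \ref{lem:usc} there is $t\in(0,\rho_r)$ with $C_r^3\ca_r(F_t)<a$. Choose $T\in\mathbb N$ with $C_re^{-\sigma T}\rho_r<t$.

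Consider times $T\leq k_1<\dots<k_l$ with gaps at least $T$, and let $Y:=D\cap\bigcap_if^{-k_i}F$. By (P2), $T$ or more backward iterates shrink a ball $B^u(f^{k_i}y,\rho_r)$, $y\in Y$, to radius less than $t$. Hence
\[
Y^{(k_1)}\subseteq V^u_r(x_0),\qquad Y^{(k_{i+1})}\subseteq Y^{(k_i)}\cap f^{-k_i}F_t,\qquad Y\subseteq Y^{(k_l)}\cap f^{-k_l}F_t .
\]
Applying Lemma \ref{lem:cover} $l$ times, we get
\begin{equation}\label{eq:product}
\lambda\big(D\cap f^{-k_1}F\cap\dots\cap f^{-k_l}F\big)\leq C_ra^l.
\end{equation}

Fix $0\leq j<T$ and let $N_n:=\sum_{i=1}^n\one_F\circ f^{iT+j}$. Expanding the product below and using \eqref{eq:product},
\[
\int_D2^{N_n}d\lambda=\int_D\prod_{i=1}^n\big(1+\one_F\circ f^{iT+j}\big)d\lambda\leq C_r(1+a)^n.
\]
So $\sum_nn^{-2}(1+a)^{-n}2^{N_n}$ is integrable on $D$, hence finite almost everywhere. Where it is finite, $\limsup N_n/n\leq\log_2(1+a)\leq2a$. Averaging over $j$ completes the proof.
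\end{proof}

\section{Existence of the SRB Measure}\label{sec:SRB}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\mu$ be a $\chi$-hyperbolic SRB measure, and take a subordinate partition \cite{LS}. By Lemma \ref{lem:hyp}, almost every conditional measure is carried by $\PR$. These measures are absolutely continuous, so $\PR$ has positive volume in some leaf.

Conversely, suppose that $\PR$ has positive volume in a leaf $W$. Then for some $r$, the points of $W\cap\Lambda_r$ which visit $\Lambda_r$ with positive upper frequency have positive volume. Fix a countable base of $\Lambda_r$, and let $\mathcal F$ be the countable family of closures of finite unions of its members. Among the points just described, choose one, $x$, which satisfies Proposition \ref{prop:freq} for every $F\in\mathcal F$.

Choose $n_j\to\infty$ along which the upper frequency is attained and
\[
\mu_j:=\frac1{n_j}\sum_{k=0}^{n_j-1}\delta_{f^kx}\to\mu,\qquad \mu_j|_{\Lambda_r}\to\nu
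\]
in the weak-$*$ topology. Then $\mu$ is an invariant probability, $0\neq\nu\leq\mu$, and $\nu$ is carried by the compact set $\Lambda_r$.

Let $N\subseteq\Lambda_r$ be compact and negligible, and let $t>0$. Some $F\in\mathcal F$ is a neighborhood of $N$ in $\Lambda_r$ and is contained in $N_t$. Thus
\[
\nu(N)\leq\limsup_j\mu_j(F)\leq2C_r^3\ca_r(N_t).
\]
The right side tends to $0$ with $t$, by Lemma \ref{lem:usc}. By inner regularity, $\nu$ vanishes on all negligible Borel sets.

Let $A:=\{y\in\Lambda_r:\frac{d\nu}{d\mu}(y)>0\}$ and $Z:=\bigcup_{n\in\mathbb Z}f^nA$. The measure $\mu|_Z$ is invariant, nonzero and carried by $X$. It is absolutely continuous with respect to $\sum_n2^{-|n|}f^n_*\nu$, so it vanishes on negligible Borel sets. By Lemmas \ref{lem:ac} and \ref{lem:hyp}, its normalization is a $\chi$-hyperbolic SRB measure.
\end{proof}

\section{Recurrence and \texorpdfstring{$\sigma$}{sigma}-Finite Measures}\label{sec:infinite}

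This section proves Theorem \ref{thm:main}(b).

\subsection{Stable Leaves}
Applying (P1) and (P2) to $f^{-1}$ gives stable leaves $W^s(x)$ and plaques $V^s_r(x)$. We need three more classical facts. They hold for small $\delta$ with suitable $\sigma$, $C_r$ and $\eta_r>0$. We may assume that $2\delta\leq\beta\sigma$ and $2C_r^2\eta_r<\rho_r$.

\begin{enumerate}[label=(P\arabic*),start=3]
\item \emph{Brackets} \cite[Chapters 7 and 8]{BP}. If $x,y\in\Lambda_r$ and $d(x,y)\leq\eta_r$, then $V^s_r(x)$ and $V^u_r(y)$ meet in exactly one point $[x,y]$, and do so transversally. This point is continuous in $(x,y)$ and lies within $C_rd(x,y)$ of $x$ and of $y$. We write $[E,y]:=\{[x,y]:x\in E\}$.
\item \emph{Absolute continuity} \cite[Theorem 8.6.1]{BP}. If $\Pi\subseteq\Lambda_r$ has diameter at most $\eta_r$, then $\lambda([E,y'])\leq C_r\lambda([E,y])$ for all $y,y'\in\Pi$ and analytic $E\subseteq\Pi$.
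\item \emph{Closing lemma} \cite{Kat}, \cite[\S15.1]{BP}, \cite[Lemma 2.1]{KS}.\footnote{It is usually stated for the Pesin sets of an invariant measure, but the proof uses only the hyperbolic estimates along the given orbit segment.} Given $r$ and $\eta>0$, if $x,f^nx\in\Lambda_r$ are close enough, then there is $p=f^np$ with $d(f^kp,f^kx)\leq\eta e^{-\sigma\min\{k,n-k\}}$ for $0\leq k\leq n$.
\end{enumerate}

Let $x,y,w$ lie in a set $\Pi$ as in (P4). The choice of $\eta_r$ has the following consequences. First, $[x,y]\in B^u(y,\rho_r)$. Next, if $x,y$ lie in a common stable plaque, or if $[x,w]=[y,w]$, then each lies in the stable plaque of the other, so $[x,y]=y$ and $[y,x]=x$. Finally, if $x,y$ lie in a common unstable plaque, then $[x,y]=x$. The last fact and (P4) give
\begin{equation}\label{eq:hol}
\ca_r(E)\leq C_r\lambda([E,w])\qquad(E\subseteq\Pi,\ w\in\Pi).
\end{equation}

\subsection{The Pesin Level of a Bracket}\label{sec:forms}
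Let $\kappa:=\frac12\min\{(\theta M_f)^{-2},1-\theta^{-1}\}$. Given $z\in M$, consider nonnegative quadratic forms $S_k,U_k$ on $T_{f^kz}M$, $k\in\mathbb Z$, of ranks $d-u$ and $u$. Put $P_k:=U_k+S_k$ and $Q_k:=U_k-S_k$. We call the forms \emph{adapted} if $P_k\geq|\cdot|^2$ and, for $\xi\in T_{f^kz}M$ and $\xi'=df\xi$,
\begin{equation}\label{eq:adapted}
\theta^{\pm1}Q_{k+1}(\xi')-Q_k(\xi)\geq\kappa|\xi|^2,\qquad Q_{k+1}(\xi')-Q_k(\xi)\geq\kappa P_k(\xi).
\end{equation}
For $x\in X$ and $(S_k,U_k)=(S_{f^kx},U_{f^kx})$, \eqref{eq:rec} gives
\begin{equation}\label{eq:exact}
tQ_{k+1}(\xi')-Q_k(\xi)=(1-t/\theta)S_k(\xi)+2(t/\theta)|\xi_s|^2+(t\theta-1)U_k(\xi)+2t|\xi'_u|^2 .
\end{equation}
Taking $t=\theta^{\pm1}$ and $t=1$, we see that these forms satisfy \eqref{eq:adapted} with $2\kappa$ in place of $\kappa$.

The spare $\kappa$ allows perturbation. Move forms from the points $f^kx$ to nearby points $f^kz$ by parallel transport. Since $df$ is $\beta$-H\"older, the left sides of \eqref{eq:adapted} change by at most
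\begin{equation}\label{eq:error}
C\|P_{k+1}\|\,d(f^kx,f^kz)^\beta|\xi|^2,\qquad C=C(M,f,\chi).
\end{equation}

\begin{lemma}\label{lem:forms}
If the orbit of $z$ carries adapted forms, then $T_zM$ has a splitting with $\dim H^u=u$ for which $K(f^kz)^2\leq C_0\|P_k\|$ for all $k$. The constant $C_0$ depends only on $\chi$ and $M_f$.
\end{lemma}
\begin{proof}
By \eqref{eq:adapted}, $Q_k(df^k\xi)$ increases with $k$. So the nonempty compact sets of $(d-u)$-planes $H\subseteq T_zM$ with $Q_k\leq0$ on $df^kH$ are nested. Let $H^s$ belong to all of them. In the same way, choose a $u$-plane $H^u$ with $Q_k\geq0$ on $df^kH^u$ for all $k$. These properties hold along the whole orbit, so it suffices to estimate $K(z)$.

For $\xi_s\in H^s$ and $\xi_u\in H^u$, telescoping the first inequalities in \eqref{eq:adapted} gives
\begin{equation}\label{eq:tele}
\kappa\sum_{m\geq0}\theta^m|df^m\xi_s|^2\leq-Q_0(\xi_s),\qquad\kappa\sum_{m\geq1}\theta^m|df^{-m}\xi_u|^2\leq Q_0(\xi_u).
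\end{equation}
The last inequality in \eqref{eq:adapted} gives $Q_0(\xi_s)\leq-\kappa P_0(\xi_s)$. Hence $H^s\cap H^u=0$, and for $\xi=\xi_s+\xi_u$,
\[
0\leq Q_0(\xi-\xi_s)\leq P_0(\xi)+2\sqrt{P_0(\xi)P_0(\xi_s)}-\kappa P_0(\xi_s).
\]
So $P_0(\xi_s)$, and with it $P_0(\xi_u)$, is at most a constant times $P_0(\xi)$. Since $|Q_0|\leq P_0$ and $|\cdot|^2\leq P_0$, \eqref{eq:tele} yields $S_z+U_z\leq C_0P_0$.
\end{proof}

Fix $c\in\mathbb N$ with $e^{2\delta c}\geq2C_0$. The point of the next lemma is that $c$ does not depend on $R$. A \emph{visit} of $x$ to a set is a time $k\geq1$ at which $f^kx$ lies in that set.

\begin{lemma}\label{lem:bracket}
After decreasing $\eta_R$, there are integers $\ell(R,r)$ with the following property. If $x,y\in\Lambda_R$ and $d(x,y)\leq\eta_R$, then $z:=[x,y]$ belongs to $X$, and every visit of $x$ to $\Lambda_r$ from the $\ell(R,r)$-th on is a visit of $z$ to $\Lambda_{r+c}$. The same holds for $f^{-1}$, with $y$ in place of $x$.
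\end{lemma}
\begin{proof}
Let $b:=e^{2\delta R}$ and $L_k:=\theta^kU_x\circ df^{-k}$. For $k\geq0$, \eqref{eq:strict} gives $L_k\leq\gamma_kU_{f^kx}$, where $\gamma_k:=\exp(-2\sum_{i=1}^kK(f^ix)^{-2})$. Consider the pairs of forms
\[
(bS_{f^ky},\,U_{f^ky})\quad(k\leq0),\qquad\qquad(S_{f^kx},\,U_{f^kx}+bL_k)\quad(k\geq0).
\]
By \eqref{eq:exact} and the identity $L_{k+1}\circ df=\theta L_k$, each half satisfies \eqref{eq:adapted} with $2\kappa$. Transport both halves to the orbit of $z$. We have $\|P_k\|\leq2b^2e^{2\delta|k|}$, the distances are at most $C_R^2\eta_Re^{-\sigma|k|}$, and $2\delta\leq\beta\sigma$. So for small $\eta_R$ the error \eqref{eq:error} is at most $\kappa|\xi|^2$, and each half satisfies \eqref{eq:adapted}.

At time $0$ there are two forms, $Q_0^+$ from $x$ and $Q_0^-$ from $y$. With components taken at $x$ in the first bound and at $y$ in the second,
\[
Q_0^+(\xi)\geq2b|\xi_u|^2-b|\xi_s|^2,\qquad Q_0^-(\xi)\leq b|\xi_u|^2-2b|\xi_s|^2 .
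\]
The splitting is uniformly continuous on $\Lambda_R$, so $Q_0^+\geq Q_0^-$ for small $\eta_R$. Keeping the forms from $x$ at time $0$ therefore gives an adapted sequence. By Lemma \ref{lem:forms},
\[
K(f^jz)^2\leq C_0e^{2\delta(2R+|j|)}\quad(j<0),\qquad K(f^jz)^2\leq C_0(1+b\gamma_j)K(f^jx)^2\quad(j\geq0).
\]
In particular $z\in X$.

Choose $\ell_1\geq 1$ with $b\exp(-2\ell_1e^{-2\delta r})\leq1$, and put $\ell(R,r):=\ell_1+2R$. Let $k_1$ be the $\ell_1$-th visit of $x$ to $\Lambda_r$, and let $k\geq k_1+2R$ be another visit. We check that
\[
K(f^jz)^2\leq2C_0e^{2\delta(r+|j-k|)}\quad\text{for all }j\in\mathbb Z.
\]
For $j\geq k_1$, use $b\gamma_j\leq1$ and $f^kx\in\Lambda_r$. For $0\leq j<k_1$, use $1+b\gamma_j\leq2e^{2\delta R}$ and $f^{k_1}x\in\Lambda_r$. For $j<0$, use $k\geq2R$. Thus $f^kz\in\Lambda_{r+c}$. The statement for $f^{-1}$ follows by symmetry.
\end{proof}

\subsection{Construction of the Measure}
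\begin{prop}\label{prop:construct}
If $\RWT$ has positive volume in some leaf, then $X$ carries a nonzero conservative invariant measure which is finite on Pesin sets and vanishes on negligible Borel sets.
\end{prop}
\begin{proof}
Choose $r$ and a plaque $D$ in which the points that visit $\Lambda_r$ infinitely often have positive volume.

\smallskip
\underline{Part 1: A saturated set of recurrent points.} Let $G$ be the set of $y\in X$ for which there are $x\in W^s(y)\cap X$ and $R\geq r$ such that $f^kx\in\Lambda_r$ and $f^ky\in\Lambda_R$ for infinitely many $k>0$. This set is analytic and invariant. Taking $x=y$ shows that $\lambda(D\cap G)>0$.

At a large such time $k$ we have $f^ky=[f^kx,f^ky]$, by (P1). So by Lemma \ref{lem:bracket}, all late visits of $x$ to $\Lambda_r$ are visits of $y$ to $\Lambda_{r+c}$. A second application of the lemma shows that the same $x$ serves for any bracket $[y,y']$. We have proved:
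\begin{enumerate}[label=(G\arabic*)]
\item Every point of $G$ visits $\Lambda_{r+c}$ infinitely often.
\item For any $R$, if $y\in G\cap\Lambda_R$, $y'\in\Lambda_R$ and $d(y,y')\leq\eta_R$, then $[y,y']\in G$.
\end{enumerate}
Define
\[
m:=\lambda|_{D\cap G},\qquad a_n:=\sum_{k<n}m(f^{-k}\Lambda_{r+2c}),\qquad\mu_n:=\frac1{a_n}\sum_{k<n}f^k_*m .
\]
By (G1), $a_n\to\infty$. Hence $f_*\mu_n-\mu_n\to0$ in total variation.

\smallskip
\underline{Part 2: An upper bound.} We claim that for each $R$ there is $C'_R$ such that
\begin{equation}\label{eq:upper}
\limsup_n\mu_n(E)\leq C'_R\ca_R(E)\qquad\text{for all Borel }E\subseteq\Lambda_R .
\end{equation}
Cover $\Lambda_R$ by finitely many compact subsets $\Pi$ of diameter at most $\eta_R$. Let $N$ be the union of those sets $\Pi\cap G$ which are negligible. For each remaining $\Pi$, (G1) gives a time $j$ and a set $A\subseteq\Pi\cap G$ with $\ca_R(A)>0$, whose points all make their $\ell(R,r+c)$-th visit to $\Lambda_{r+c}$ at time $j$. For every $x\in\Pi$, (G2) and Lemma \ref{lem:bracket} give
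\[
[A,x]\subseteq B^u(x,\rho_R)\cap G\cap f^{-j}\Lambda_{r+2c},
\]
and $\lambda([A,x])\geq\ca_R(A)/C_R$ by \eqref{eq:hol}. So there are $T$ and $v>0$ such that $Z:=G\cap\bigcup_{j\leq T}f^{-j}\Lambda_{r+2c}$ has volume at least $v$ in $B^u(x,\rho_R)$ for all $x\in(\Lambda_R\cap G)\setminus N$.

Apply Lemma \ref{lem:cover} at level $R$ to $Y:=D\cap G\cap f^{-k}(\Lambda_R\setminus N)$. The set $Y^{(k)}$ lies within leaf distance $O(e^{-\sigma k})$ of the disc $D$, so $\lambda(Y^{(k)}\setminus D)=O(e^{-\sigma k})$ for large $k$. For such $k$,
\[
m(f^{-k}E)\leq C_R^2v^{-1}\ca_R(E)\Big(\sum_{j\leq T}m(f^{-k-j}\Lambda_{r+2c})+O(e^{-\sigma k})\Big).
\]
Summing over $k<n$ gives \eqref{eq:upper}, because $a_{n+T}/a_n\to1$ and $a_n\to\infty$.

\smallskip
\underline{Part 3: The limit.} By \eqref{eq:upper} we may pass to a subsequence along which $\mu_n|_{\Lambda_R}$ converges to a finite measure $\nu_R$, for every $R$. We have $\nu_R\leq\nu_{R+1}$ and $f^{\pm1}_*\nu_R\leq\nu_{R+1}$. So $\mu:=\sup_R\nu_R$ is an invariant measure on $X$. It is nonzero, since $\nu_{r+2c}(M)=1$. By \eqref{eq:upper} and Lemma \ref{lem:usc}, $\nu_R(F)\leq C'_R\ca_R(F)$ for compact $F\subseteq\Lambda_R$. Hence $\mu$ vanishes on negligible Borel sets.

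\smallskip
\underline{Part 4: Mass converges along stable plaques.} For compact $F\subseteq\Lambda_R$ and $0<t\leq\eta_R$, let
\[
F^s_t:=\{y\in\Lambda_R:y\in V^s_R(x)\text{ and }d(x,y)\leq t\text{ for some }x\in F\}.
\]
This set is compact. We claim that
\begin{equation}\label{eq:stable}
\nu_R(F)\leq\liminf_n\mu_n(F^s_t).
\end{equation}
For $\tau>0$, the set $\Pi_\tau:=\Lambda_R\cap F_\tau$ is a neighborhood of $F$ in $\Lambda_R$, so $\nu_R(F)\leq\liminf_n\mu_n(\Pi_\tau)$. By \eqref{eq:upper}, it remains to show that $\ca_R(\Pi_\tau\setminus F^s_t)\to0$ as $\tau\downarrow0$.

By subadditivity we may assume for this that $\operatorname{diam}F\leq t/2$. Let $\tau\leq t/4$ and fix $w\in F$. If $y\in\Pi_\tau$ and $[y,w]\in[F,w]$, then $y\in F^s_t$. So by \eqref{eq:hol},
\[
\ca_R(\Pi_\tau\setminus F^s_t)\leq C_R\lambda\big([\Pi_\tau,w]\setminus[F,w]\big).
\]
The right side tends to $0$, since the compact sets $[\Pi_\tau,w]$ decrease to $[F,w]$.

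\smallskip
\underline{Part 5: Finiteness on Pesin sets and conservativity.} If a compact set $F\subseteq\Lambda_R$ misses $G$, then so does $F^s_t$, by (G2). Then $\nu_R(F)=0$ by \eqref{eq:stable}. Hence $\mu$ is carried by $G$.

Let $R\geq r'\geq r+c$. Let $A_k$ be the set of points of $\Lambda_{r'}$ whose $\ell(R,r')$-th visit to $\Lambda_{r'}$ occurs at time $k$. These sets cover $\Lambda_{r'}\cap G$. Their images $f^kA_k$ are pairwise disjoint, because the first return map to $\Lambda_{r'}$ is injective. Take compact sets $F(k)\subseteq A_k$ for finitely many $k$. For small $t$ the sets $f^k(F(k)^s_t)$ are still disjoint, and by Lemma \ref{lem:bracket} they lie in $\Lambda_{r'+c}$. By \eqref{eq:stable} and the asymptotic invariance of $\mu_n$,
\[
\sum_k\nu_R(F(k))\leq\liminf_n\sum_k\mu_n\big(f^k(F(k)^s_t)\big)\leq\nu_{r'+c}(M).
\]
So $\nu_R(\Lambda_{r'})\leq\nu_{r'+c}(M)$ for all large $R$, and therefore $\mu(\Lambda_{r'})<\infty$.

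By (G1), almost every point visits the set $\Lambda_{r+c}$, which has finite measure. Maharam's recurrence theorem \cite[Theorem 1.1.7]{Aar} says that an invariant $\sigma$-finite measure with this property is conservative.
\end{proof}

\subsection{Ergodicity and the Homoclinic Class}
\begin{prop}\label{prop:erg}
Let $\mu$ be a measure with the properties listed in Proposition \ref{prop:construct}. Then the restriction of $\mu$ to some invariant set of positive measure is ergodic, and is carried by $H_\chi(p)$ for a periodic point $p\in X$.
\end{prop}
\begin{proof}
\underline{Part 1: An ergodic component of positive measure.} Let $e:X\to[0,1]$ be an invariant Borel function which generates the invariant sets modulo $\mu$. It suffices to find a level set of $e$ with positive measure. Fix a Borel set $\Pi\subseteq\Lambda_R$ of positive measure and diameter at most $\eta_R$.

By Lusin's theorem there are decreasing sets $B_j\subseteq\Lambda_{R+c}$ with $\mu(B_j)\to0$, such that $\Lambda_{R+c}\setminus B_j$ is compact and $e$ is continuous on it. By Hopf's ratio ergodic theorem \cite[\S2.2]{Aar}, the inner limit below exists almost everywhere on $\Lambda_R$, and its integral over $\Lambda_R$ is at most $\mu(B_j)$. After removing a null set from $\Pi$, we may therefore assume that for all $x\in\Pi$ the denominators diverge and
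\begin{equation}\label{eq:hopf}
\lim_{j\to\infty}\lim_{n\to\infty}\frac{\sum_{k<n}\one_{B_j}(f^kx)}{\sum_{k<n}\one_{\Lambda_R}(f^kx)}=0,
\end{equation}
and likewise for $f^{-1}$.

Suppose that $x,y\in\Pi$ lie in a common stable plaque and $e(x)\neq e(y)$. Fix $j$ and let $k$ be large. If one of $f^kx,f^ky$ is in $\Lambda_R$, then both are in $\Lambda_{R+c}$, by Lemma \ref{lem:bracket}. By the uniform continuity of $e$ on $\Lambda_{R+c}\setminus B_j$, one of them is then in $B_j$. So for all large $k$,
\[
\one_{\Lambda_R}(f^kx)+\one_{\Lambda_R}(f^ky)\leq2\big(\one_{B_j}(f^kx)+\one_{B_j}(f^ky)\big).
\]
For large $j$ this contradicts \eqref{eq:hopf}. Thus $e|_\Pi$ is constant on stable plaques, and by symmetry on unstable plaques.

Fix $w\in\Pi$ and let $\Pi(t):=\Pi\cap\{e=t\}$. The sets $[\Pi(t),w]$ are pairwise disjoint subsets of $V^u_R(w)$. By \eqref{eq:hol}, $\ca_R(\Pi(t))=0$ for all $t$ outside a countable set $I$. Each unstable plaque meets at most one $\Pi(t)$, so $\Pi\setminus e^{-1}(I)$ is negligible. Hence $\mu(\Pi(t))>0$ for some $t\in I$. We replace $\mu$ by its restriction to $\{e=t\}$, which is ergodic.

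\smallskip
\underline{Part 2: The periodic point.} By conservativity, $\mu$ is carried by $\RWT$. Conservativity also gives a point $x$ in the support of $\mu|_{\Lambda_R}$, and times $n\to\infty$, such that $f^nx\in\Lambda_R$ and
\[
(f^nx,\,U_{f^nx}-S_{f^nx})\to(x,\,U_x-S_x)
\]
in the bundle of quadratic forms. Take $\eta$ small and such an $n$ large, and let $p=f^np$ be given by (P5).

Transport $(S_{f^kx},U_{f^kx})$ to $f^kp$ for $0\leq k<n$, and repeat these forms periodically. Here $\|P_k\|\leq e^{2\delta(R+\min\{k,n-k\})}$, so the errors \eqref{eq:error} are uniformly small. So is the error made at time $n$, where the form from $f^nx$ is replaced by the form from $x$. The sequence is therefore adapted, and Lemma \ref{lem:forms} gives $p\in\Lambda_{R+c}$.

If $\eta<\eta_{R+c}$, then by (P3) every point of $\Lambda_R\cap\RWT$ near $x$ belongs to $H_\chi(p)$. So the invariant set $H_\chi(p)$ has positive measure, and by ergodicity it has full measure.
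\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Take the measure given by Propositions \ref{prop:construct} and \ref{prop:erg}. It is $\sigma$-finite because it is finite on Pesin sets, and it has absolutely continuous conditionals by Lemma \ref{lem:ac}. The point $p$ is $\chi$-hyperbolic, by Lemma \ref{lem:hyp} applied to its orbit. If the measure is finite, its normalization is an SRB measure. If it is infinite, no multiple of it is a probability.
\end{proof}

\noindent\textbf{Remark:} Proposition \ref{prop:erg} also applies to the measure of \S\ref{sec:SRB}, so the SRB measure in (a) can be chosen ergodic. Moreover, as noted in \cite{BO21}, both leaf conditions can be tested on the leaf of a periodic point. Indeed, let $E\subseteq\Lambda_R$ be a Borel set of positive measure near $p$, contained in $\RWT$ (respectively $\PR$). Then $[E,p]\subseteq W^u(p)$ has positive volume by \eqref{eq:hol}, and it lies in $\RWT$ (respectively $\PR$) by Lemma \ref{lem:bracket}.

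\end{document}
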